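\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathds{1}}

\begin{document}

\title[The Bramson delay for a log-singular Fisher-KPP equation]
{A short proof of the Bramson delay for a log-singular Fisher-KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fronts in the Fisher-KPP equation with growth rate
$1-A(\log(\nu/u))^{1-r}$. Bouin and Henderson determined their lag behind $2t$,
which is logarithmic for $r\geq3$ and algebraic for $1<r<3$. We reprove this
theorem by comparing the solution with four explicit barriers. No traveling
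waves, spectral theory or Hamilton-Jacobi profiles are needed. In the algebraic
regime, the argument also gives an error bound and a closed formula for the delay
constant, whose dependence on $r$ had been observed only numerically.
\end{abstract}

\maketitle

\noindent{\bf Key-Words:} Reaction-diffusion equations, Bramson delay, comparison principle\\
\noindent{\bf AMS Class. No:} 35K57, 35B40, 35B51

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{e:main}
  u_t=u_{xx}+u\Big(1-A\Big(\log\frac{\nu}{u}\Big)^{1-r}\Big),
  \qquad t>0,\ x\in\R,
\end{equation}
where $r>1$, $A>0$ and $\nu=\exp(A^{1/(r-1)})$, so that $1$ is a steady
state.\footnote{In the arXiv version of \cite{BH}, whose numbering we follow, the
exponent of $A$ in $\nu$ is printed with the opposite sign. The value above gives
the normalization intended there.} The reaction term is $C^1$ at $u=0$, but its
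derivative is not H\"older continuous.

For the classical reaction $u(1-u)$, a front issued from localized data is found
at $2t-\frac32\log t+O(1)$, as shown by Bramson \cite{Bramson78,Bramson83}.
Bouin, Henderson and Ryzhik \cite{BHR} proved that this remains true for
\eqref{e:main} when $r>3$, and that the delay becomes algebraic when $r<3$. The
sharp delay for $r\leq 3$ is due to Bouin and Henderson \cite{BH}. Our aim is an
elementary and self-contained proof for all $r>1$.

\subsection*{Setup and main results}
The initial datum is measurable and satisfies
\begin{equation}\label{e:u0}
  0\leq u_0\leq1,\qquad u_0=0\ \text{ on }[0,\infty),\qquad
  \liminf_{x\to-\infty}u_0(x)>0.
\end{equation}

\begin{theorem}\label{t:main}
Let $u$ solve \eqref{e:main} with initial datum \eqref{e:u0}.
\begin{enumerate}[(i)]
\item If $r>3$, then, with $k=3/2$,
\begin{align}
  &\lim_{L\to\infty}\liminf_{t\to\infty}\inf_{x\leq-L}u(t,2t-k\log t+x)=1,
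  \label{e:log_below}\\
  &\lim_{L\to\infty}\limsup_{t\to\infty}\sup_{x\geq L}u(t,2t-k\log t+x)=0.
  \label{e:log_above}
\end{align}
\item If $r=3$, then \eqref{e:log_below} and \eqref{e:log_above} hold with
$k=\alpha+1/2$, where $\alpha>1$ solves $\alpha(\alpha-1)=A$.
\item If $r\in(1,3)$, let $\gamma=\frac2{1+r}$, $\beta=\frac{3-r}{1+r}$,
$\rho(t)=\log t+t^{2\beta-1}$, and
\begin{equation}\label{e:Theta}
  \Theta_r=\frac{I_r^{1-\beta}}{\beta},\qquad
  I_r=\int_0^1\frac{ds}{\sqrt{s^{1-r}-1}}
  =\sqrt\pi\,\frac{\Gamma\big(\frac1{r-1}+\frac12\big)}{\Gamma\big(\frac1{r-1}\big)}.
\end{equation}
Then there is $C>0$ such that
\begin{align}
  &\lim_{t\to\infty}\ \inf_{x\leq 2t-\Theta_rA^\gamma t^\beta-C\rho(t)}u(t,x)=1,
  \label{e:alg_below}\\
  &\lim_{t\to\infty}\ \sup_{x\geq 2t-\Theta_rA^\gamma t^\beta+C\rho(t)}u(t,x)=0.
  \label{e:alg_above}
\end{align}
\end{enumerate}
\end{theorem}

Since $\rho(t)=o(t^\beta)$, this contains the main result of \cite{BH},
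Theorem~1.2 there. To our knowledge, two features of (iii) are new. The first is
the error bound, which is $O(\log t)$ when $r\geq5/3$. The second is the formula
\eqref{e:Theta}, which gives for instance $\Theta_2=3(\pi/2)^{2/3}$. In
\cite{BH}, the constant is characterized as $\phi(0)$, where, with
$\bar y=(1+r)^\gamma$,
\begin{equation}\label{e:phi}
  \phi'=\frac{\gamma y}2-\sqrt{\frac{\gamma^2y^2}4+y^{1-r}-\beta\phi}
  \quad\text{on }(0,\bar y),\qquad
  \beta\phi(\bar y)=\frac{\gamma^2\bar y^2}4+\bar y^{1-r}.
\end{equation}
The next statement is not needed for Theorem~\ref{t:main}. It recovers this
characterization and confirms the behavior suggested by the numerics in
\cite{BH}.

\begin{proposition}\label{p:Theta}
Problem \eqref{e:phi} has a unique solution, and $\phi(0)=\Theta_r$. The map
$r\mapsto\Theta_r$ is increasing on $(1,3)$. Moreover, $\Theta_r\to1$ as $r\to1$,
and $(3-r)\Theta_r\to4$ as $r\to3$.
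\end{proposition}

Let us describe the method. When $r\geq3$, both barriers are a Gaussian times one
or two powers. When $r<3$, we use that the competition term is a convex function
of $\log(\nu/u)$. Replacing it by a tangent line produces a supersolution whose
logarithm is affine in $x$. The same function, slowed down slightly and cut off,
is a subsolution. All four barriers travel with the front, so no estimate has to
be carried back from the leading edge.

\subsection*{Related works}
The proof in \cite{BH} begins with the asymptotics of the minimal traveling wave,
which enters both lower bounds. We neither use nor reprove those asymptotics. For
$r=3$, the upper bound in \cite{BH} relies on the lower bound and on spectral,
energy and regularity estimates in self-similar variables. For $r<3$, it is
necessary there to construct and estimate two solutions of a singular
Hamilton-Jacobi equation, of which \eqref{e:phi} is one branch. The case $r>3$ is
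quoted from \cite{BHR}, which builds on the work of Hamel, Nolen, Roquejoffre and
Ryzhik \cite{HNRR}. For the related nonlocal equation, see also Penington
\cite{Penington}.

Several of our ingredients have precedents. The function
$y^\alpha t^{-\alpha-1/2}e^{-y^2/4t}$ is the starting point of the lower bound for
$r=3$ in \cite{BH}. For smooth reactions, Giletti \cite{Giletti} and Alfaro,
Giletti and Xiao \cite{AGX} build barriers by correcting explicit self-similar
solutions, and Section~\ref{s:log} is in the same spirit. An exponential
supersolution of constant slope gives the order of the algebraic delay in
\cite[Section~2]{BHR}; letting the slope vary is what makes ours sharp. Moving a
compactly supported subsolution along an optimal path is a known device, used for
example in \cite{BHRtoads}, and the link between fronts and least action goes back
to Freidlin \cite{Freidlin}. Finally, the exponent $\beta$ also appears in
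Yafaev's study \cite{Yafaev} of the linear Schr\"odinger equation with potential
$Ax^{1-r}$. No result of these papers is used below.

\subsection*{Organization and notation}
Section~\ref{s:log} treats $r\geq3$ and Section~\ref{s:alg} treats $r\in(1,3)$.
Section~\ref{s:technical} proves a standard lemma that serves in both lower bounds.

Dots denote time derivatives, and $G(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Positive
constants $c$ and $C$ may change from line to line and, unless we say otherwise,
may depend on $r$, $A$ and $u_0$. We write
\[
  V(z)=Az^{1-r},\qquad f(v)=v\big(1-V(\log(\nu/v))\big),\qquad
  \cN v=v_t-v_{xx}-f(v).
\]
The function $V$ is decreasing and convex on $(0,\infty)$. The function $f$ is
Lipschitz on $[0,1]$, positive on $(0,1)$, and zero at $0$ and $1$. Hence
$0\leq u\leq1$, and the comparison principle holds in the following form, in a
space-time domain $\Omega$.
\begin{itemize}
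\item If $v>0$, $\cN v\geq0$ wherever $v<1$, and $v\geq u$ on the parabolic
boundary, then $v\geq u$ in $\Omega$.
\item If $0<v\leq1$ and $\cN v\leq0$ in $\Omega$, and $v\leq u$ on the parabolic
boundary, then $v\leq u$ in $\Omega$.
\end{itemize}
By comparison and a translation, it is enough to prove the lower bounds
\eqref{e:log_below} and \eqref{e:alg_below} when
\begin{equation}\label{e:step}
  u_0=\kappa\1_{(-\infty,0]}\qquad\text{for some }\kappa\in(0,1].
\end{equation}

\section{The case $r\geq3$: Theorem~\ref{t:main}.(i) and (ii)}\label{s:log}

We first state the lemma that reduces a lower bound to an estimate at a single
point. It holds for all $r>1$ and is proved in Section~\ref{s:technical}.

\begin{lemma}\label{l:upgrade}
Assume \eqref{e:step}. Let $Y:[1,\infty)\to\R$ be Lipschitz and let $c\in(0,1)$.
If, for every large $t$, there is $x\geq Y(t)$ with $u(t,x)\geq c$, then
\[
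  \lim_{L\to\infty}\liminf_{t\to\infty}\inf_{x\leq Y(t)-L}u(t,x)=1.
\]
\end{lemma}

To treat (i) and (ii) together, put $\alpha=1$ when $r>3$. In both cases
$k=\alpha+1/2$, and we set $B=\alpha(\alpha-1)$. Thus $B=0$ if $r>3$ and $B=A$ if
$r=3$, so that always $V(z)\geq Bz^{-2}$.

The barriers are modeled on the solution $y^\alpha t^{-k}e^{-y^2/4t}$ of
$w_t=w_{yy}-By^{-2}w$, with the factor $t^{-k}$ traded for a delay
$s(t)\approx k\log t$. Given $s(t)$, $\sigma(t)>0$ and $\psi(y)>0$, let
\begin{equation}\label{e:ansatz}
  y=x-2t+s(t),\qquad q=\frac y{2\sigma},\qquad
  v=\nu\,\psi(y)\,e^{-y-\frac{y^2}{4\sigma}}.
\end{equation}
Then $\ell:=\log(\nu/v)=y(1+q/2)-\log\psi$, and
\[
  \frac{v_t}v=(\dot s-2)\Big(\frac{\psi'}\psi-1-q\Big)+\dot\sigma q^2,\qquad
  \frac{v_{xx}}v=\frac{\psi''}\psi-2(1+q)\frac{\psi'}\psi+(1+q)^2-\frac1{2\sigma}.
\]
Therefore, wherever $v\leq1$,
\begin{equation}\label{e:id_log}
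  \frac{\cN v}v=(\dot\sigma-1)q^2+\frac1{2\sigma}+(2q+\dot s)\frac{\psi'}\psi
  -\frac{\psi''}\psi-\dot s(1+q)+V(\ell).
\end{equation}

\subsection{A lower bound on the front location}

Fix $\delta\in(0,1)$, with $\delta<r-3$ if $r>3$.

\begin{lemma}\label{l:sub_log}
In \eqref{e:ansatz}, take
\[
  \psi=\eps(y^\alpha-y^{\alpha-\delta}),\qquad \sigma=t,\qquad
  \dot s=\frac kt+t^{-1-\delta/4}.
\]
There are $t_0\geq1$ and $\eps_0>0$, depending only on $r$, $A$ and $\delta$, such
that $v\leq1$ and $\cN v\leq0$ in $\{t>t_0,\ y>1\}$ for all $\eps\in(0,\eps_0]$.
\end{lemma}

\begin{proof}
Let $\mu=\delta(2\alpha-1-\delta)>0$ and $\theta=1/(y^\delta-1)$. For $y>1$,
\[
  \frac{\psi'}\psi=\frac{\alpha+\delta\theta}y,\qquad
  \frac{\psi''}\psi=\frac{B+\mu\theta}{y^2},\qquad
  \theta\geq y^{-\delta}\geq\frac1y.
\]
We have $\ell\geq y-\alpha\log y+\log(1/\eps)$, so $v\leq1$ when $\eps$ is small.
As $y\to\infty$, the difference $V(y-\alpha\log y)-By^{-2}$ is $O(y^{1-r})$ if
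$r>3$ and $O(y^{-3}\log y)$ if $r=3$. In both cases it is $o(y^{-2-\delta})$. For
bounded $y$, on the other hand, $V(\ell)\to0$ uniformly as $\eps\to0$. Hence, for
small $\eps$,
\[
  V(\ell)-\frac B{y^2}\leq\frac\mu2y^{-2-\delta}\leq\frac{\mu\theta}{2y^2}
  \qquad\text{for all }y>1.
\]
We insert this in \eqref{e:id_log} and drop the term $-\dot sq$. Since
$\dot s\leq(k+1)/t$ and $1/y\leq\min\{1,\theta\}$, we get
\[
  \frac{\cN v}v
  \leq\frac kt-\dot s+\frac{\delta\theta}t+\dot s\,\frac{\alpha+\delta\theta}y
     -\frac{\mu\theta}{2y^2}
  \leq-t^{-1-\delta/4}+\theta\Big(\frac{C_1}t-\frac\mu{2y^2}\Big),
\]
with $C_1=1+(k+1)(\alpha+1)$. The last term is positive only if
$y^2>\mu t/(2C_1)$. In that case $\theta\leq Ct^{-\delta/2}$ for large $t$, and
the term is at most $Ct^{-1-\delta/2}$. So $\cN v\leq0$ for large $t$.
\end{proof}

\begin{proof}[Proof of \eqref{e:log_below}]
Assume \eqref{e:step}, and take $v$ from Lemma~\ref{l:sub_log} with
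$s(t_0)=2t_0+1$. At time $t_0$ we then have $y=x+1$. Since $f\geq0$,
\[
  u(t_0,x)\geq\kappa\int_{-1}^0G(t_0,x-x')\,dx'\geq\kappa\,G(t_0,y)
  \qquad\text{for }y\geq1.
\]
As $y^\alpha e^{-y}$ is bounded, we may fix $\eps$ so small that $v\leq u$ at
$t=t_0$, $y\geq1$. Since $v=0$ at $y=1$, comparison gives $v\leq u$ for $t\geq t_0$
and $y\geq1$. Taking $y=2$,
\[
  u(t,2t-s(t)+2)\geq\nu\psi(2)e^{-3}\qquad\text{for }t\geq t_0.
\]
Because $s(t)=k\log t+O(1)$, Lemma~\ref{l:upgrade} applies with
$Y(t)=2t-k\log t-C$.
\end{proof}

\subsection{An upper bound on the front location}

\begin{proof}[Proof of \eqref{e:log_above}]
In \eqref{e:ansatz}, take
\[
  \psi=e^2y^\alpha,\qquad \sigma=(\sqrt t+k)^2,\qquad
  \dot s=\frac k\sigma-\frac k{\sigma^{3/2}},\qquad s(0)=0,
\]
on the domain $\{t>0,\ y>1\}$. Then $s(t)=k\log t+O(1)$ as $t\to\infty$, and
\begin{equation}\label{e:sigma}
  \dot\sigma-1\geq\frac k{\sqrt\sigma},\qquad
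  \frac{\alpha-1}{2\sigma}\leq\frac{k-1}\sigma\leq\dot s\leq\frac k\sigma.
\end{equation}
Wherever $v<1$, we have $0<\ell\leq y(1+q/2)$, and so
\[
  V(\ell)\geq\frac B{y^2(1+q/2)^2}\geq\frac{B(1-q)}{y^2}
  =\frac B{y^2}-\frac\alpha y\cdot\frac{\alpha-1}{2\sigma}.
\]
At such points, \eqref{e:id_log} and \eqref{e:sigma} give
\begin{align*}
  \frac{\cN v}v
  &\geq(\dot\sigma-1)q^2-\dot sq+\frac k\sigma-\dot s
     +\frac\alpha y\Big(\dot s-\frac{\alpha-1}{2\sigma}\Big)\\
  &\geq\frac k{\sigma^{3/2}}\big(\sigma q^2-\sqrt\sigma\,q+1\big)>0.
\end{align*}
On the parabolic boundary, $v>1\geq u$ at $y=1$, and $u_0=0$ at $t=0$, $y\geq1$.
By comparison,
\[
  u(t,2t-s(t)+y)\leq\nu e^2y^\alpha e^{-y}\qquad\text{for }t\geq0,\ y\geq1,
\]
and \eqref{e:log_above} follows.
\end{proof}

\section{The case $r\in(1,3)$: Theorem~\ref{t:main}.(iii)}\label{s:alg}

We start with the idea. In terms of $z=\log(\nu/u)$, equation \eqref{e:main} reads
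\[
  z_t+z_x^2+1=V(z)+z_{xx}.
\]
If $V$ is replaced by its tangent line at a level $h(t)$, this equation has
solutions that are affine in $x$. By convexity, they are supersolutions of
\eqref{e:main}. Cutting one off at distance $R$ from the level $h$ costs $R^{-2}$,
while the tangent approximation costs $V''(h)R^2$. The two costs balance at
$R=h^{(1+r)/4}$, where they are small compared with $V(h)$ precisely because $r<3$.

To locate the front at a given time $T$, we let $h$ start and end at a level of
order one. The resulting delay is the action $\int_0^T(\dot h^2/4+V(h))\,dt$, so
we take for $h$ a solution of Newton's equation $\ddot h=2V'(h)$.

\subsection{Construction of the path and of the exponential barrier}

Fix $h_0\geq\max\{1,2\log\nu\}$, so large that
\begin{equation}\label{e:h0}
  V(h)\leq\frac14\quad\text{and}\quad h^{\frac{1+r}4}\leq\frac h4
  \qquad\text{for all }h\geq h_0.
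\end{equation}
Given $m\geq2h_0$, let $E=V(m)$ and solve
\[
  \dot h=2p,\qquad\dot p=V'(h),\qquad h(0)=h_0,\qquad p(0)=\sqrt{V(h_0)-E}.
\]
Then $p$ is decreasing and $p^2=V(h)-E$. Thus $h$ rises to $m$ and returns to
$h_0$ at the time
\[
  T=\int_{h_0}^m\frac{dz}{\sqrt{V(z)-E}},
\]
with $h(T-t)=h(t)$ and $p(T-t)=-p(t)$. On $[0,T]$, we define
\[
  \lambda=e^p,\qquad R=h^{\frac{1+r}4},\qquad\omega=R^{-2}+V(h)^2.
\]
By \eqref{e:h0}, $p^2\leq V(h)\leq1/4$, so that $1/2\leq\lambda\leq2$. Finally,
given a constant $K\geq0$, let
\begin{equation}\label{e:X}
  \lambda\dot X=\lambda^2+1+2p-V(h)-K\omega,\qquad X(0)=0.
\end{equation}

\begin{lemma}\label{l:path}
Fix $h_0$ and $K$. Every large $T$ is the return time for some $m$, and
\[
  X(T)=2T-\Theta_rA^\gamma T^\beta+O(\rho(T))\qquad\text{as }T\to\infty.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $h_0$ and $K$, but not on $m$. The
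substitution $z=ms$ shows that $T$ is continuous in $m$ and that
\[
  T=\frac{I_r\,m}{\sqrt E}-\int_0^{h_0}\frac{dz}{\sqrt{V(z)-E}}
   =\frac{I_r}{\sqrt A}\,m^{1/\gamma}+O(1).
\]
This proves the first claim. Since $\gamma(1-r)=\beta-1$ and $1+\beta=2\gamma$, it
also gives $ET=I_r^{1-\beta}A^\gamma T^\beta+O(1)$.

From $\frac d{dt}(hp)=2p^2-(r-1)V(h)$ and $E=V(h)-p^2$, we obtain the virial
identity
\begin{equation}\label{e:virial}
  \beta\big(p^2+V(h)\big)=E+\gamma\frac d{dt}(hp).
\end{equation}
As $|hp|\leq h_0$ at both endpoints, it follows that
\begin{equation}\label{e:action}
  \int_0^T\big(p^2+V(h)\big)\,dt=\frac{ET}\beta+O(1)=\Theta_rA^\gamma T^\beta+O(1).
\end{equation}

Next, $R^2=h^{1/\gamma}$ is strictly concave in time, because
\begin{equation}\label{e:concave}
  \frac d{dt}h^{1/\gamma}=(1+r)\sqrt A\,\frac p{\sqrt{p^2+E}}
\end{equation}
and $p$ is decreasing. Since $R^2\geq1$ and $R^2(T/2)=m^{1/\gamma}\geq cT$, we
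deduce that $R^2\geq c(1+t)$ on $[0,T/2]$. Using $V(h)=A(R^2)^{\beta-1}$ and the
symmetry of $h$, we get
\begin{equation}\label{e:omega}
  \int_0^T\omega\,dt\leq C\int_0^{T/2}\Big(\frac1{1+t}+(1+t)^{2\beta-2}\Big)dt
  \leq C\rho(T).
\end{equation}

By \eqref{e:X}, $\dot X=2\cosh p+e^{-p}(2p-V(h)-K\omega)$. Averaging the values at
$t$ and $T-t$, and using $p^4\leq p^2V(h)\leq\omega$, we find
\begin{align*}
  X(T)&=\int_0^T\Big(2\cosh p-2p\sinh p-(V(h)+K\omega)\cosh p\Big)dt\\
  &=\int_0^T\big(2-p^2-V(h)+O(\omega)\big)\,dt.
\end{align*}
The lemma now follows from \eqref{e:action} and \eqref{e:omega}.
\end{proof}

Both barriers are built from
\begin{equation}\label{e:exp}
  v=\nu e^{-z},\qquad z=h(t)+\lambda(t)\big(x-X(t)\big),\qquad 0\leq t\leq T.
\end{equation}
Since $\dot\lambda=V'(h)\lambda$, we have $z_t=2p+V'(h)(z-h)-\lambda\dot X$. With
\eqref{e:X}, this gives
\begin{equation}\label{e:id_alg}
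  \frac{v_t-v_{xx}-v}v=-(z_t+\lambda^2+1)=-V(h)-V'(h)(z-h)-K\omega.
\end{equation}

\subsection{An upper bound on the front location}

\begin{proof}[Proof of \eqref{e:alg_above}]
Let $T$ be large and take $K=0$. Wherever $v<1$, we have $z>0$, so
\eqref{e:id_alg} and the convexity of $V$ give
\[
  \frac{\cN v}v=V(z)-V(h)-V'(h)(z-h)\geq0.
\]
As $\lambda(0)\geq1$, we have $z(0,x-h_0)\leq0$ for $x\leq0$, and so
$v(0,x-h_0)\geq u_0(x)$ for all $x$. By comparison, $u(t,x)\leq v(t,x-h_0)$ on
$[0,T]\times\R$. In particular,
\[
  u(T,X(T)+h_0+x)\leq\nu e^{-h_0-\lambda(T)x}\leq e^{-x/2}\qquad\text{for }x\geq0.
\]
Since $\rho(T)\to\infty$, Lemma~\ref{l:path} yields \eqref{e:alg_above}.
\end{proof}

\subsection{A lower bound on the front location}

We use the cutoff $\chi=g^2$, where $g(\xi)=1-\xi^2$ and $|\xi|\leq1$. Since
$(g')^2=4-4g$, we have, for every $b\in\R$,
\begin{equation}\label{e:chi}
  b\chi'-\chi''=2bgg'-2(g')^2+4g\leq b^2g^2-4+8g\leq(b^2+4)\chi.
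\end{equation}

\begin{lemma}\label{l:sub_alg}
There are $K$ and $h_0$, depending only on $r$ and $A$, such that, for all
$m\geq2h_0$ and $\kappa\in(0,1]$, the function
\[
  \underline u=\kappa\,v\,\chi(\xi),\qquad\xi=\frac{x-X(t)}{R(t)},
\]
with $v$ as in \eqref{e:exp}, satisfies $\underline u\leq\kappa$ and
$\cN\underline u\leq0$ in $\{0<t<T,\ |\xi|<1\}$.
\end{lemma}

\begin{proof}
In this proof, constants depend only on $r$ and $A$, and not on $K$ or $h_0$. For
$|\xi|\leq1$, we have $|z-h|\leq2R\leq h/2$. Thus $z\geq h_0/2\geq\log\nu$ and
$\underline u\leq\kappa$. Setting $b=R(2\lambda-\dot X-\xi\dot R)$, we compute
\[
  \underline u_t-\underline u_{xx}-\underline u
  =\kappa\chi\,(v_t-v_{xx}-v)+\kappa v\,\frac{b\chi'-\chi''}{R^2}.
\]
Now $V(\log(\nu/\underline u))\leq V(z)$, because $\underline u\leq v$. Hence
\eqref{e:id_alg} and \eqref{e:chi} give
\[
  \frac{\cN\underline u}{\underline u}
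  \leq\big[V(z)-V(h)-V'(h)(z-h)\big]+\frac4{R^2}
     +\big(2\lambda-\dot X-\xi\dot R\big)^2-K\omega.
\]
Recall that $R^4=h^{1+r}$ and $p^2\leq V(h)\leq1/4$. By Taylor's formula, the
bracket is at most $Ch^{-1-r}R^2=CR^{-2}$. Similarly,
$\dot R^2\leq CR^2V(h)/h^2\leq CR^{-2}$. Finally, by \eqref{e:X},
\[
  |2\lambda-\dot X|=\lambda^{-1}\big|e^{2p}-1-2p+V(h)+K\omega\big|
  \leq C\big(V(h)+K\omega\big).
\]
Altogether, for some $C_0=C_0(r,A)$,
\[
  \frac{\cN\underline u}{\underline u}\leq\big(C_0+C_0K^2\omega-K\big)\,\omega.
\]
Take $K=2C_0$, and then $h_0$ so large that $K^2\omega\leq1$ whenever $h\geq h_0$.
\end{proof}

\begin{proof}[Proof of \eqref{e:alg_below}]
Assume \eqref{e:step}, let $T$ be large, and take $\underline u$ from
Lemma~\ref{l:sub_alg}. It vanishes at $\xi=\pm1$. At $t=0$, it is at most $\kappa$
and is supported in $|x|\leq h_0/4$. Thus $\underline u(t,x+h_0)$ lies below
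$u(t,x)$ on the parabolic boundary of its support, and hence throughout it. At
time $T$, this gives
\[
  u(T,X(T)-h_0)\geq\underline u(T,X(T))=\kappa\nu e^{-h_0},
\]
a constant independent of $T$. By Lemma~\ref{l:path}, we may apply
Lemma~\ref{l:upgrade} with $Y(t)=2t-\Theta_rA^\gamma t^\beta-C\rho(t)$. Since
$\rho(t)\to\infty$, we obtain \eqref{e:alg_below} with the constant $C+1$.
\end{proof}

\subsection{The constant $\Theta_r$: proof of Proposition~\ref{p:Theta}}

\begin{proof}
The right side of the equation in \eqref{e:phi} is nondecreasing in $\phi$. So the
squared difference of two solutions is nondecreasing in $y$ and vanishes at
$\bar y$, which gives uniqueness.

For existence, take $A=1$ and the path with $m=E=1$ that leaves $h=0$ at time $0$.
It returns to $0$ at time $I_r$, and $hp\to0$ at both ends because $r<3$. For
$0<t<I_r$, set
\[
  y=t^{-\gamma}h,\qquad P=t^{1-\gamma}p,\qquad
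  \phi=t^{-\beta}\int_0^t\big(p^2+V(h)\big)\,dt'.
\]
By \eqref{e:concave}, $h^{1/\gamma}$ is strictly concave with initial slope $1+r$.
Hence $y$ decreases from $\bar y$ to $0$, and $t\dot y=2P-\gamma y<0$. The relation
$p^2=V(h)-1$ and the identity \eqref{e:virial} become
\[
  t^{1-\beta}=y^{1-r}-P^2,\qquad\beta\phi=t^{1-\beta}+\gamma yP.
\]
They imply
\[
  \Big(P-\frac{\gamma y}2\Big)^2=\frac{\gamma^2y^2}4+y^{1-r}-\beta\phi,\qquad
  t\dot\phi=P^2+y^{1-r}-\beta\phi=P(2P-\gamma y).
\]
Thus $d\phi/dy=P$, and $\phi$ solves the equation in \eqref{e:phi}. As $t\to0$, we
have $P\to\bar y^{(1-r)/2}=\gamma\bar y/2$, which is the terminal condition. As
$t\to I_r$, we have $y\to0$ and $\beta\phi\to I_r^{1-\beta}$. So $\phi(0)=\Theta_r$.

Now let $n=1/(r-1)>1/2$. The change of variable $s\mapsto s^{r-1}$ turns $I_r$
into a Beta integral and gives the last equality in \eqref{e:Theta}. Also,
\[
  \log\Theta_r=\log\frac{2n+1}{2n-1}+\frac2{2n+1}\log I_r.
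\]
The two limits follow, since $I_r\sim\sqrt{\pi n}$ as $n\to\infty$ and $I_3=1$.
The function $\Psi=\Gamma'/\Gamma$ is increasing, so
\[
  0<\frac d{dn}\log I_r=\Psi(n+\tfrac12)-\Psi(n)
  <\Psi(n+\tfrac12)-\Psi(n-\tfrac12)=\frac2{2n-1}.
\]
In particular $\log I_r>0$, and
\[
  \frac d{dn}\log\Theta_r<-\frac4{4n^2-1}+\frac2{2n+1}\cdot\frac2{2n-1}=0.
\]
Therefore $\Theta_r$ is increasing in $r$.
\end{proof}

\section{A technical lemma: convergence to $1$ behind the front}\label{s:technical}

\begin{proof}[Proof of Lemma~\ref{l:upgrade}]
The datum \eqref{e:step} is nonincreasing, so $u(t,\cdot)$ is nonincreasing by
comparison with its translates. Hence $u(t,\cdot)\geq c\1_{(-\infty,Y(t)]}$ for
large $t$.

Let $w$ solve \eqref{e:main} with datum $c\1_{(-\infty,0]}$, and let $\zeta$ solve
$\dot\zeta=f(\zeta)$ with $\zeta(0)=c$. If $\Lambda$ is the Lipschitz constant of
$f$, then $d=\zeta-w\geq0$ satisfies $d_t-d_{xx}\leq\Lambda d$. For each fixed
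$\tau>0$, it follows that
\[
  \zeta(\tau)-w(\tau,x)\leq e^{\Lambda\tau}\int_0^\infty G(\tau,x-x')\,dx'
  \longrightarrow0\qquad\text{as }x\to-\infty.
\]
Since $f>0$ on $(0,1)$, we have $\zeta(\tau)\to1$ as $\tau\to\infty$. Given
$\eta>0$, we may therefore choose $\tau$ and then $L_0$ such that
$w(\tau,x)\geq1-\eta$ for $x\leq-L_0$. By comparison, for large $t$,
\[
  u(t,x)\geq w\big(\tau,x-Y(t-\tau)\big)\geq1-\eta
  \qquad\text{if }x\leq Y(t-\tau)-L_0.
\]
This range contains all $x\leq Y(t)-L_0-\tau\operatorname{Lip}(Y)$, which proves
the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGX}
M.~Alfaro, T.~Giletti and D.~Xiao.
The Bramson correction in the Fisher-KPP equation: from delay to advance.
arXiv:2410.07715, 2024.

\bibitem{BH}
E.~Bouin and C.~Henderson.
The Bramson delay in a Fisher-KPP equation with log-singular nonlinearity.
\emph{Nonlinear Anal.}, 213:112508, 2021. arXiv:2009.00698.

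\bibitem{BHRtoads}
E.~Bouin, C.~Henderson and L.~Ryzhik.
Super-linear spreading in local and non-local cane toads equations.
\emph{J. Math. Pures Appl.}, 108:724--750, 2017.

\bibitem{BHR}
E.~Bouin, C.~Henderson and L.~Ryzhik.
The Bramson delay in the non-local Fisher-KPP equation.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37:51--77, 2020.

\bibitem{Bramson78}
M.~Bramson.
Maximal displacement of branching Brownian motion.
\emph{Comm. Pure Appl. Math.}, 31:531--581, 1978.

\bibitem{Bramson83}
M.~Bramson.
Convergence of solutions of the Kolmogorov equation to travelling waves.
\emph{Mem. Amer. Math. Soc.}, 44(285), 1983.

\bibitem{Freidlin}
M.~Freidlin.
\emph{Functional Integration and Partial Differential Equations}.
Princeton University Press, 1985.

\bibitem{Giletti}
T.~Giletti.
Monostable pulled fronts and logarithmic drifts.
arXiv:2105.12611, 2021.

\bibitem{HNRR}
F.~Hamel, J.~Nolen, J.-M.~Roquejoffre and L.~Ryzhik.
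A short proof of the logarithmic Bramson correction in Fisher-KPP equations.
\emph{Netw. Heterog. Media}, 8:275--289, 2013.

\bibitem{Penington}
S.~Penington.
The spreading speed of solutions of the non-local Fisher-KPP equation.
\emph{J. Funct. Anal.}, 275:3259--3302, 2018.

\bibitem{Yafaev}
D.~R.~Yafaev.
The low energy scattering for slowly decreasing potentials.
\emph{Comm. Math. Phys.}, 85:177--196, 1982.

\end{thebibliography}

\end{document}
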